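\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\sA}{\mathscr A}
\newcommand{\sC}{\mathscr C}
\newcommand{\sF}{\mathscr F}
\newcommand{\sI}{\mathscr I}
\newcommand{\sJ}{\mathscr J}
\newcommand{\sP}{\mathscr P}
\newcommand{\sX}{\mathscr X}
\newcommand{\sY}{\mathscr Y}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\nExt}{nExt}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Cok}{Cok}

\begin{document}

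\title[A short proof of the ideal quotient theorem]
{A short proof of the ideal quotient theorem for $n$-exact categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weng proved that the quotient of an $n$-exact category by a subcategory of
projective-injectives is $n$-exact precisely when the subcategory is removable,
and that such a quotient retains the extension groups, the Frobenius property
and the stable $(n+2)$-angulated category. We give a short proof from the
axioms, which is the same for all $n\ge1$. It rests on a criterion for
$n$-exactness whose conditions pass directly to quotients. The existence of the
quotient structure is obtained for arbitrary ideals which preserve the
$n$-exactness of conflations.
\end{abstract}

\maketitle

\section{Introduction}

Factoring out some projective-injective objects of an exact category may or may
not leave an exact category. Sufficient conditions in the Frobenius case were
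found by Chen \cite[Theorem~3.1]{C}. The general answer is due to
Demonet--Iyama \cite[Theorem~3.6]{DI}, and its Frobenius form appears in
\cite[Lemma~2.7]{CDR}. Weng \cite{W} recently extended these results to the
$n$-exact categories of Jasso \cite{Ja}. The purpose of this paper is to give a
simpler proof of Weng's theorem.

Fix an $n$-exact category $(\sC,\sX)$ with projectives $\sP$ and injectives
$\sI$. For an additive subcategory $\sF\subset\sP\cap\sI$, write $[\sF]$ for
the ideal of morphisms factoring through objects of $\sF$, and
$\pi\colon\sC\to\sC/[\sF]$ for the quotient functor. Following \cite{W}, we
call $\sF$ \emph{removable} if $\pi(X)$ is $n$-exact for every $X\in\sX$. The
class $\sX_\sF$ consists of the sequences which admit a homotopy equivalence,
fixing both end terms, to $\pi(X)$ for some $X\in\sX$.

\begin{mainthm}[Weng; Theorems~\ref{quotient}, \ref{ext} and
\ref{frobenius}]\label{A}
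Let $(\sC,\sX)$ be an $n$-exact category, and $\sF\subset\sP\cap\sI$ an
additive subcategory.
\begin{itemize}
\item[(a)] The pair $(\sC/[\sF],\sX_\sF)$ is an $n$-exact category if and only
if $\sF$ is removable. When this holds, $\pi$ induces group isomorphisms
\[
\nExt^1_{\sX}(C,A)\xrightarrow{\ \sim\ }\nExt^1_{\sX_\sF}(C,A)
\qquad(A,C\in\sC).
\]
\item[(b)] Suppose that $(\sC,\sX)$ is Frobenius. Then $(\sC/[\sF],\sX_\sF)$ is
a Frobenius $n$-exact category if and only if $\sF$ is removable. When this
holds, its projective-injectives are the objects of $\sP/[\sF]$, and $\pi$
induces an $(n+2)$-angulated equivalence
$\underline{\sC}\xrightarrow{\sim}\underline{\sC/[\sF]}$.
\end{itemize}
\end{mainthm}

This is \cite[Theorems~3.4, 3.7 and Remark~3.8]{W}. The substantial assertion is
that the quotient is $n$-exact, and we know of two earlier proofs of it. The
proof in \cite{W} treats mapping cones by explicit matrix computations and
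results of Herschend--Liu--Nakaoka \cite{HLN}. It then lifts deflations from the
quotient to $\sC$ by the strong obscure axiom of Klapproth \cite{K1}. Such lifts
need not exist for $n=1$ (see Example~\ref{nolift}), and that case is quoted
from \cite{DI}. The other proof, described in \cite[Remark~3.6]{W}, converts
$\sC$ into an $n$-exangulated category by \cite{HLN}, applies the quotient
theorem of Hu--Zhang--Zhou \cite[Theorem~3.1]{HZZ}, and returns to $n$-exact
categories by \cite{K1}. Its last step also depends on the strong obscure axiom.

Our proof does not lift deflations. It uses neither the strong obscure axiom nor
$n$-exangulated categories, and it makes no distinction between $n=1$ and
$n\ge2$. We establish the following criterion instead. In it, pullbacks and
pushouts are merely chain maps with prescribed end components; no universal
property is required.

\begin{mainthm}[Theorem~\ref{criterion}]\label{B}
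Let $\sY$ be a class of $n$-exact sequences which contains the zero sequence, is
closed under homotopy equivalences fixing the end terms, and admits pullbacks
and pushouts. Then $\sY$ is an $n$-exact structure if and only if the following
condition and its dual hold: for any composable deflations $p$ and $q$, there is
a morphism $r$ such that $pqr$ is a deflation.
\end{mainthm}

In the quotient, the morphism $r$ is supplied by a single pullback. Theorem~\ref{B}
itself comes from one factorization property, Lemma~\ref{key}. The quotient
structure is thus constructed using only the axioms and elementary facts about
complexes. For the rest of Theorem~\ref{A} we quote the constructions occurring
in its statement, namely the Baer sum and the stable $(n+2)$-angulation, and the
fact that nested $(n+2)$-angulations coincide. The applications to cluster
tilting and to Geigle--Lenzing planes in \cite{W} are not revisited here.

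Several ingredients have precedents. Testing a factorization by pulling back a
conflation is used in Step~1 of the proof of \cite[Proposition~2.3]{W}, and
Lemma~\ref{key} extends that argument to a pair of chain maps.
Proposition~\ref{obscure} is the ordinary obscure axiom. It is known for
$n$-exact categories \cite[Proposition~4.11]{Ja}; what matters here is that it
holds before the composition axiom is available, as was observed for weakly
exact structures ($n=1$) in \cite{BBGH}. Regarding left $n$-exact sequences as
projective resolutions of functors goes back to Auslander, and is used
systematically for exact and $n$-exact structures on idempotent complete
categories in \cite{E,K2}. The descent of pullbacks and the Frobenius part
follow the lines of \cite{W}.

Section~\ref{sec:higher} fixes the terminology and proves Theorem~\ref{B}.
Section~\ref{sec:quotient} deduces Theorem~\ref{A}.

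\section{Higher homological algebra}\label{sec:higher}

We fix an integer $n\ge1$ and an additive category $\sA$. No idempotents are
assumed to split. Subcategories are full.

\subsection{$n$-exact sequences}
By a \emph{sequence} we mean a complex
\[
X\colon\quad X^0\xrightarrow{d_X^0}X^1\longrightarrow\cdots\longrightarrow
X^n\xrightarrow{d_X^n}X^{n+1}
\]
in $\sA$, and we abbreviate $i_X=d_X^0$ and $p_X=d_X^n$. Morphisms of sequences
are chain maps. A sequence $X$ is \emph{left $n$-exact} if $H^k\sA(T,X)=0$ for
all $T\in\sA$ and $k\le n$. It is \emph{right $n$-exact} if the dual condition
holds, and \emph{$n$-exact} if both hold. These properties are invariant under
homotopy equivalence.

A morphism \emph{factors through $p_X$} if it has the form $p_Xs$, and
\emph{factors through $i_X$} if it has the form $ti_X$. If $f\colon X\to Y$ is
null-homotopic, say $f=dh+hd$, then $f^0=h^1i_X$ and $f^{n+1}=p_Yh^{n+1}$.

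We write $X\equiv Y$ if $X$ and $Y$ have the same end terms and there is a
homotopy equivalence $f\colon X\to Y$ with $f^0=1$ and $f^{n+1}=1$. The next
lemma is standard; compare \cite[Section~2]{Ja} and \cite[Claim~2.8]{HLN}.

\begin{lemma}\label{comparison}
Let $X$ and $Y$ be sequences.
\begin{itemize}
\item[(a)] Let $Y$ be left $n$-exact. If $c\colon X^{n+1}\to Y^{n+1}$ is such
that $cp_X$ factors through $p_Y$, then $c=f^{n+1}$ for some $f\colon X\to Y$.
A morphism $f\colon X\to Y$ is null-homotopic if and only if $f^{n+1}$ factors
through $p_Y$.
\item[(b)] Let $X$ be right $n$-exact, $Y$ left $n$-exact, and
$f\colon X\to Y$. Then $f^0$ factors through $i_X$ if and only if $f^{n+1}$
factors through $p_Y$.
\item[(c)] Let $X$ and $Y$ be left $n$-exact, and $f\colon X\to Y$. If
$f^{n+1}$ is invertible and $(f^{n+1})^{-1}p_Y$ factors through $p_X$, then $f$
is a homotopy equivalence.
\item[(d)] Let $X$ and $Y$ have the same end terms, and let $f\colon X\to Y$ be
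a homotopy equivalence. If $f^0-1$ factors through $i_X$ and $f^{n+1}-1$ factors
through $p_Y$, then $X\equiv Y$. Moreover, $\equiv$ is an equivalence relation.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Choose $f^n$ with $cp_X=p_Yf^n$. Successively for $k=n,\dots,1$, the
morphism $f^kd_X^{k-1}$ is killed by $d_Y^k$, and so has the form
$d_Y^{k-1}f^{k-1}$. Now let $f$ be a chain map with $f^{n+1}=p_Yh^{n+1}$.
Successively for $k=n,\dots,0$, the morphism $f^k-h^{k+1}d_X^k$ is killed by
$d_Y^k$. It therefore has the form $d_Y^{k-1}h^k$ if $k\ge1$, and vanishes if
$k=0$. Thus $f$ is null-homotopic.

(b) By (a) and its dual, both conditions say that $f$ is null-homotopic.

(c) By (a), there is $g\colon Y\to X$ with $g^{n+1}=(f^{n+1})^{-1}$, and both
$gf-1$ and $fg-1$ are null-homotopic.

(d) Write $f^0-1=h^1i_X$ and $f^{n+1}-1=p_Yh^{n+1}$, and let the other $h^k$ be
zero. Then $f-dh-hd$ is a homotopy equivalence with identity end components. For
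symmetry, let $f^0=1$ and $f^{n+1}=1$, and let $g$ be a homotopy inverse of $f$.
Then $g^0-1=(fg-1)^0$ factors through $i_Y$ and $g^{n+1}-1=(gf-1)^{n+1}$ factors
through $p_X$, so $Y\equiv X$. Reflexivity and transitivity are clear.
\end{proof}

\subsection{$n$-exact categories}
Let $\sY$ be a class of $n$-exact sequences in $\sA$. For $X\in\sY$, we call $X$
a \emph{conflation}, $i_X$ an \emph{inflation} and $p_X$ a \emph{deflation}. A
\emph{pullback} of $X$ along $c\colon T\to X^{n+1}$ is any morphism
$z\colon Z\to X$ with
\[
Z\in\sY,\qquad z^0=1,\qquad z^{n+1}=c.
\]
Dually, a \emph{pushout} of $X$ along $a\colon X^0\to T$ is any morphism
$g\colon X\to W$ with $W\in\sY$, $g^0=a$ and $g^{n+1}=1$.

The usual cone of $f\colon X\to Y$ has $X^{k+1}\oplus Y^k$ in degree $k$, with
differential
$\left[\begin{smallmatrix}-d_X&0\\ f&d_Y\end{smallmatrix}\right]$. If $f^0=1$,
then omitting the summands $X^0$ and $Y^0$ leaves the subcomplex
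\[
M_f\colon\quad X^1\longrightarrow X^2\oplus Y^1\longrightarrow\cdots
\longrightarrow X^{n+1}\oplus Y^n\xrightarrow{[\,f^{n+1}\ \ p_Y\,]}Y^{n+1}.
\]
Its inclusion into the cone is degreewise split, and the quotient is the
contractible complex $X^0\xrightarrow{1}Y^0$.

As in \cite{W}, we use the following form of the axioms. It is equivalent to
Jasso's by \cite[Definition~4.21 and Proposition~4.23]{HLN}.

\begin{definition}\label{axioms}
The class $\sY$ is an \emph{$n$-exact structure}, and $(\sA,\sY)$ is an
\emph{$n$-exact category}, if the following hold.
\begin{itemize}
\item[$(\mathrm{EC}')$] $\sY$ is closed under $\equiv$.
\item[$(\mathrm{E0})$] The zero sequence lies in $\sY$.
\item[$(\mathrm{E1}^{\op})$] A composite of two deflations is a deflation.
\item[$(\mathrm{E2}'^{\op})$] (i) Every $X\in\sY$ has a pullback along every
morphism to $X^{n+1}$.\\
(ii) If $f$ is a morphism of conflations with $f^0=1$, then $M_f\in\sY$.
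\item[$(\mathrm{EI})$] If $f$ is a morphism of $n$-exact sequences whose source
or target lies in $\sY$, and $f^0,f^{n+1}$ are invertible, then $f$ is a
homotopy equivalence.
\end{itemize}
The duals $(\mathrm{E1})$ and $(\mathrm{E2}')$ of $(\mathrm{E1}^{\op})$ and
$(\mathrm{E2}'^{\op})$ are also required.
\end{definition}

\subsection{A criterion for $n$-exactness}
Call a class of $n$-exact sequences \emph{pre-exact} if it is closed under
$\equiv$ and admits pullbacks and pushouts, that is, if it satisfies
$(\mathrm{EC}')$, $(\mathrm{E2}'^{\op})$(i) and $(\mathrm{E2}')$(i). This notion
is self-dual. Throughout this subsection, $\sY$ is a pre-exact class in $\sA$.

\begin{lemma}\label{key}
Let $X\in\sY$, and let $f\colon X\to Y$ and $g\colon X\to W$ be morphisms to
left $n$-exact sequences such that $g^0=sf^0$ for some $s$. Let
$c\colon T\to X^{n+1}$ be such that $f^{n+1}c$ factors through $p_Y$. Then
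$g^{n+1}c$ factors through $p_W$. In particular, if $f^0$ is invertible, then
$c$ factors through $p_X$.
\end{lemma}

\begin{proof}
Let $z\colon Z\to X$ be a pullback along $c$. Lemma~\ref{comparison}(b) for $fz$
shows that $f^0$ factors through $i_Z$. Hence so does $g^0$, and
Lemma~\ref{comparison}(b) for $gz$ gives the claim. For the last assertion, take
$g=1_X$.
\end{proof}

\begin{proposition}[Obscure axiom]\label{obscure}
Let $Y$ be a left $n$-exact sequence. If some deflation factors through $p_Y$,
then $Y\in\sY$.
\end{proposition}

\begin{proof}
By Lemma~\ref{comparison}(a), there is $f\colon X\to Y$ with $X\in\sY$ and
$f^{n+1}=1$. Let $g\colon X\to W$ be a pushout along $f^0$. It suffices to show
that $W\equiv Y$.

Since $f$ and $g$ have the same end components, Lemma~\ref{key} applies to them
in both orders. Taking $c=p_Y$ and then $c=p_W$, we see that $p_Y$ and $p_W$
factor through each other. Lemma~\ref{comparison}(a),(c) gives a homotopy
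equivalence $u\colon W\to Y$ with $u^{n+1}=1$. As $(ug-f)^{n+1}=0$, the morphism
\[
(ug-f)^0=(u^0-1)g^0
\]
factors through $i_X$ by Lemma~\ref{comparison}(b). Now $W\in\sY$ and $g^{n+1}$
is invertible, so the dual of the last assertion of Lemma~\ref{key} shows that
$u^0-1$ factors through $i_W$. Hence $W\equiv Y$ by Lemma~\ref{comparison}(d).
\end{proof}

The part of the next corollary concerning cones recovers
\cite[Proposition~2.3]{W}.

\begin{corollary}\label{automatic}
The class $\sY$ satisfies $(\mathrm{EI})$, $(\mathrm{E2}'^{\op})$ and
$(\mathrm{E2}')$.
\end{corollary}

\begin{proof}
Let $f\colon X\to Y$ be a morphism of $n$-exact sequences with $X\in\sY$ and
$f^0$ invertible. If $f^{n+1}$ is invertible, then $(f^{n+1})^{-1}p_Y$ factors
through $p_X$ by Lemma~\ref{key}, so $f$ is a homotopy equivalence by
Lemma~\ref{comparison}(c). Together with its dual, this is $(\mathrm{EI})$.

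Suppose instead that $f^0=1$ and $Y\in\sY$. For $T\in\sA$, the complex
$\sA(T,M_f)$ has the same cohomology as the cone of $\sA(T,f)$. By the long
exact sequence, this cohomology is zero in degrees less than $n$, and in degree
$n$ it is the kernel of the map
\[
\Cok\sA(T,p_X)\longrightarrow\Cok\sA(T,p_Y)
\]
induced by $f^{n+1}$. This kernel is zero by Lemma~\ref{key}. Thus $M_f$ is left
$n$-exact. The deflation $p_Y$ factors through $[\,f^{n+1}\ \ p_Y\,]$, so
$M_f\in\sY$ by Proposition~\ref{obscure}. This proves $(\mathrm{E2}'^{\op})$,
and $(\mathrm{E2}')$ is dual.
\end{proof}

\begin{theorem}\label{criterion}
A pre-exact class $\sY$ containing the zero sequence is an $n$-exact structure
if and only if it satisfies the following condition and its dual.
\begin{itemize}
\item[(C)] For any deflations $q\colon A\to B$ and $p\colon B\to C$, there is a
morphism $r$ such that $pqr$ is a deflation.
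\end{itemize}
\end{theorem}

\begin{proof}
For necessity take $r=1$. For sufficiency, Corollary~\ref{automatic} and duality
leave only $(\mathrm{E1}^{\op})$ to be checked. By (C) and
Proposition~\ref{obscure}, it is enough to find a left $n$-exact sequence ending
in $pq$.

Write $q=p_X$ and $p=p_Y$ with $X,Y\in\sY$, and put
$e=d_Y^{n-1}\colon Y^{n-1}\to B$. Let $z$ be a pullback of $X$ along $e$. By
Corollary~\ref{automatic}, $M=M_z$ is a conflation, with last differential
$[\,e\ \ q\,]\colon Y^{n-1}\oplus A\to B$. A morphism $a\colon T\to A$ satisfies
$pqa=0$ if and only if $ey+qa=0$ for some $y\colon T\to Y^{n-1}$. So the maps
$y\mapsto(y,0)$ and $(y,a)\mapsto a$ form an exact sequence of functors
\[
0\longrightarrow\Ker\sA(-,e)\longrightarrow\Ker\sA(-,p_M)\longrightarrow
\Ker\sA(-,pq)\longrightarrow0.
\]
Identify objects of $\sA$ with representable functors, which are projective. The
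first two kernels then have the projective resolutions
\[
0\to Y^0\to\cdots\to Y^{n-2}\qquad\text{and}\qquad
0\to M^0\to\cdots\to M^{n-1},
\]
the former being zero when $n=1$. Lift the inclusion of kernels to a chain map
between these resolutions. Its cone is a resolution of $\Ker\sA(-,pq)$ by $n$
representable functors. By Yoneda's lemma, this is a left $n$-exact sequence
\[
M^0\oplus Y^0\to\cdots\to M^{n-2}\oplus Y^{n-2}\to M^{n-1}\to A
\xrightarrow{pq}C,
\]
which reads $M^0\to A\to C$ when $n=1$.
\end{proof}

\section{Ideal quotients of $n$-exact categories}\label{sec:quotient}

From now on, $(\sC,\sX)$ is an $n$-exact category.

\subsection{The quotient structure}
Let $\sJ$ be any ideal of $\sC$. We mark images in the additive category
$\sC/\sJ$ by a bar, and put
\[
\ol\sX=\{Y\mid Y\equiv\ol X\text{ for some }X\in\sX\}.
\]
For $\sJ=[\sF]$, this is the class $\sX_\sF$. Thus the following theorem contains
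the first assertion of Theorem~\ref{A}(a).

\begin{theorem}\label{quotient}
The pair $(\sC/\sJ,\ol\sX)$ is an $n$-exact category if and only if $\ol X$ is
$n$-exact for every $X\in\sX$.
\end{theorem}

\begin{proof}
Necessity holds because conflations are $n$-exact by definition. Conversely,
suppose that every $\ol X$ is $n$-exact. Then $\ol\sX$ consists of $n$-exact
sequences, contains the zero sequence and is closed under $\equiv$. By
Theorem~\ref{criterion} and duality, it remains to construct pullbacks and to
verify (C).

Let $Y\in\ol\sX$. Choose $X\in\sX$ and $u\colon\ol X\to Y$ with identity end
components. Given $\ol c\colon T\to Y^{n+1}$, take a pullback $z\colon Z\to X$
along $c$ in $\sC$. Then $u\ol z\colon\ol Z\to Y$ is a pullback along $\ol c$.
So pullbacks exist, and their sources can be chosen to be images of
$\sX$-conflations.

For (C), keep $Y$, $X$ and $u$, and let $V\in\ol\sX$ satisfy $V^{n+1}=Y^n$. Take
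a pullback $v\colon\ol U\to V$ along $u^n\colon X^n\to Y^n$, with $U\in\sX$.
Then $U^{n+1}=X^n$, and
\[
p_Y\,p_V\,v^n=p_Y\,u^n\,\ol{p_U}=\ol{p_Xp_U}.
\]
Since $p_Xp_U$ is an $\sX$-deflation, its image is an $\ol\sX$-deflation.
\end{proof}

\subsection{Extension groups}
An object $T$ is \emph{projective} if, for every conflation $X$, each morphism
$T\to X^{n+1}$ factors through $p_X$. \emph{Injective} objects are defined
dually. We now take $\sJ=[\sF]$, where $\sF\subset\sP\cap\sI$ is an additive
subcategory. The following familiar observation is also used in \cite{HZZ,W}.

\begin{lemma}\label{reflect}
Let $X\in\sX$. A morphism $c\colon T\to X^{n+1}$ factors through $p_X$ if and
only if $\ol c$ factors through $\ol{p_X}$. Dually, $a\colon X^0\to T$ factors
through $i_X$ if and only if $\ol a$ factors through $\ol{i_X}$.
\end{lemma}

\begin{proof}
If $\ol c=\ol{p_Xs}$, then $c-p_Xs$ factors through an object of
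$\sF\subset\sP$, and hence through $p_X$. So $c$ does too. The converse is
clear.
\end{proof}

Let $\nExt^1_\sX(C,A)$ be the collection of $\equiv$-classes $[X]$ of conflations
with $X^0=A$ and $X^{n+1}=C$. By $(\mathrm{EI})$, these are the Yoneda
equivalence classes. As in \cite{W}, this collection is assumed to be a set. It
is an abelian group under the Baer sum
\cite[Definition~4.28 and Proposition~4.32]{HLN}: one has $[X]+[Y]=[W]$, where
$Z\to X\oplus Y$ is any pullback along the diagonal $C\to C\oplus C$ and
$Z\to W$ is any pushout along the codiagonal $A\oplus A\to A$.

\begin{theorem}\label{ext}
If $\sF$ is removable, then $[X]\mapsto[\ol X]$ is a group isomorphism
$\nExt^1_\sX(C,A)\to\nExt^1_{\sX_\sF}(C,A)$ for all $A,C\in\sC$.
\end{theorem}

\begin{proof}
The functor $\pi$ preserves $\equiv$, direct sums, pullbacks and pushouts, so the
map is well defined and additive. The definition of $\sX_\sF$ makes it
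surjective.

Suppose that $v\colon\ol X\to\ol Y$ witnesses $\ol X\equiv\ol Y$. Then $\ol{p_X}$
and $\ol{p_Y}$ factor through each other, and by Lemma~\ref{reflect} so do $p_X$
and $p_Y$. Lemma~\ref{comparison}(a),(c) gives a homotopy equivalence
$u\colon X\to Y$ with $u^{n+1}=1$. By Lemma~\ref{comparison}(b) for $\ol u-v$,
the morphism $\ol{u^0}-1$ factors through $\ol{i_X}$. Hence $u^0-1$ factors
through $i_X$ by Lemma~\ref{reflect}, and $X\equiv Y$ by
Lemma~\ref{comparison}(d).
\end{proof}

\subsection{The Frobenius case}
The category $(\sC,\sX)$ is \emph{Frobenius} if $\sP=\sI$ and every object
occurs both as the first term and as the last term of conflations whose $n$
middle terms lie in $\sP$. By \cite[Section~5.2]{Ja}, the stable category
$\underline\sC=\sC/[\sP]$ is then $(n+2)$-angulated in the sense of \cite{GKO},
as follows. For each $A$, choose a conflation
\[
I(A)\colon\quad A\to I^1\to\cdots\to I^n\to SA\qquad(I^k\in\sP).
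\]
The suspension $\Sigma$ sends $A$ to $SA$, and sends $a\colon A\to B$ to the last
component of any chain map $I(A)\to I(B)$ extending $a$. The $(n+2)$-angles are
the sequences isomorphic in $\underline\sC$ to one of the form
\begin{equation}\label{angle}
A\xrightarrow{g^0}W^0\xrightarrow{i_W}W^1\to\cdots\to W^n\xrightarrow{p_W}SA,
\end{equation}
where $g\colon I(A)\to W$ is a pushout. Up to canonical isomorphism, this
structure does not depend on the choices. We also use that two
$(n+2)$-angulations with the same suspension are equal if one contains the other
(\cite{GKO}; see \cite[Proposition~5.2]{Ja}).

\begin{theorem}\label{frobenius}
Let $(\sC,\sX)$ be Frobenius. Then $(\sC/[\sF],\sX_\sF)$ is a Frobenius
$n$-exact category if and only if $\sF$ is removable. When this holds, its
projective-injectives are the objects of $\sP/[\sF]$, and $\pi$ induces an
$(n+2)$-angulated equivalence $\underline\sC\to\underline{\sC/[\sF]}$.
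\end{theorem}

\begin{proof}
By Theorem~\ref{quotient}, removability is necessary, and it makes the quotient
$n$-exact. Assume that it holds. If $Y\equiv\ol X$, then the same morphisms
factor through $p_Y$ and through $\ol{p_X}$. So Lemma~\ref{reflect} shows that an
object is $\sX_\sF$-projective exactly when it is $\sX$-projective. The same
holds for injectives. The conflations required for the Frobenius property are
then obtained by applying $\pi$ to those of $\sC$.

Since $[\sF]\subset[\sP]$, the functor $\pi$ identifies the two stable
categories. Use the conflations $\ol{I(A)}$ to define the suspension for the
quotient. The two suspensions then agree, because $\pi$ preserves chain maps. As
$\pi$ also preserves pushouts, every angle \eqref{angle} of $\underline\sC$ is an
angle of $\underline{\sC/[\sF]}$. The two angulations are therefore equal.
\end{proof}

This completes the proof of Theorem~\ref{A}. We end with an example showing that
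the composition axiom in Theorem~\ref{quotient} cannot in general be checked by
choosing preimages of deflations, even after adding objects of $\sF$ to their
domains. Condition (C) avoids this obstacle.

\begin{example}\label{nolift}
Let $n=1$, and let $\mathbf k$ be a field. Let $\sC$ be the category of pairs
$(U,V)$ of finite-dimensional $\mathbf k$-vector spaces such that $U\ne0$ or
$\dim V$ is even, with the split exact structure. The objects $(0,V)$ of $\sC$
form a removable subcategory $\sF$. The projection
$(\mathbf k,\mathbf k)\to(\mathbf k,0)$ becomes invertible in $\sC/[\sF]$, since
the idempotent $(0,1)$ of its domain factors through $(0,\mathbf k^2)$. Hence it
is an $\sX_\sF$-deflation. However, for $F\in\sF$, no morphism
$(\mathbf k,\mathbf k)\oplus F\to(\mathbf k,0)$ is an $\sX$-deflation: the
corresponding split sequence would begin with $(0,V)$, where $\dim V$ is odd.
\end{example}

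\end{document}
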